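\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notn}[thm]{Notation}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\Qbar}{\overline{Q}}
\DeclareMathOperator{\extact}{ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
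\DeclareMathOperator{\im}{im}

\title{The Tutte polynomial and cell decompositions of non-toric Nakajima quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abdelgadir, Mellit and Rodriguez Villegas decomposed Nakajima quiver varieties of dimension vector $(1,\ldots,1)$ into affine spaces. We construct affine pavings for three classes of non-toric dimension vectors on quivers of any representation type. The first class allows all generic parameters, and includes the toric varieties and the hyperpolygon spaces of every rank. The other two allow arbitrary dimensions away from certain branch vertices, where the dimension is at most three. We also express the Kac polynomial of every dimension vector with an entry $1$ as a positive combination of Tutte polynomials.
\end{abstract}

\maketitle

\section{Introduction}

One specialisation of the Tutte polynomial counts representations of a quiver and computes the Betti numbers of a symplectic variety, provided that every vector space involved is a line. This article is about what remains true when some of the spaces are larger. We first recall the polynomials in question.

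Order the edges of a graph $\Gamma$. An edge outside a spanning tree $T$ is \emph{externally active} if it is the smallest edge of the cycle it forms with $T$. Writing $\extact(T)$ for the number of such edges, the \emph{Tutte polynomial} satisfies
\begin{equation}\label{eq:tutte}
\bfT_\Gamma(1,q)=\sum_T q^{\extact(T)}.
\end{equation}
We take \eqref{eq:tutte} as a definition, so that it is zero for disconnected $\Gamma$.

For a quiver $Q$, the \emph{Kac polynomial} $A_\bfv(q)$ counts absolutely indecomposable representations of dimension vector $\bfv$ over $\mathbb F_q$. Let $\cM=\cM_{\lambda,\theta}(\bfv)$ be the complex Nakajima quiver variety with generic parameters $(\lambda,\theta)$, and let $2d$ be its dimension. By Crawley-Boevey and Van den Bergh \cite{CBV}, its compactly supported \emph{Poincar\'e polynomial} is $q^dA_\bfv(q)$.

In the toric case $\bfv=(1,\ldots,1)$ we have $A_\bfv(q)=\bfT_Q(1,q)$, see \cite{HS}. Abdelgadir, Mellit and Rodriguez Villegas \cite{AMV} explained this by decomposing $\cM$ into cells $\bA^{d+\extact(T)}$, one for each spanning tree. We extend their theorem beyond the toric case. Call a vertex $i$ \emph{thin} if $\bfv_i=1$ and \emph{thick} if $\bfv_i\geq2$. A \emph{branch vertex} of a quiver is a vertex of valence at least three, loops counting twice.

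\begin{thm}\label{thm:A}
Let $(\lambda,\theta)$ be generic for $\bfv$. Then $\cM_{\lambda,\theta}(\bfv)$ has an affine paving in each of the following cases.
\begin{enumerate}
\item Every edge of $Q$ has a thin end.
\item The parameter $\lambda$ is generic, there is a thin vertex, and $\bfv_j\leq3$ for every branch vertex $j$ of the full subquiver on the thick vertices.
\item There is a thin vertex $\infty$ with $\theta_j>0$ for all $j\neq\infty$, and $\bfv_j\leq3$ for every branch vertex $j$ of $Q\setminus\{\infty\}$.
\end{enumerate}
The number of cells of dimension $d+k$ is the coefficient of $q^k$ in $A_\bfv(q)$.
\end{thm}

Case (1) puts no bound on $\bfv$ and no further condition on $(\lambda,\theta)$. It includes all the varieties of \cite{AMV} and the hyperpolygon spaces of every rank. Case (2) includes every quiver with $\bfv\leq(3,\ldots,3)$ and a thin vertex. It also allows arbitrary dimensions when the thick vertices span paths and cycles, however these are joined through thin vertices. Case (3) concerns Nakajima's framed varieties with their usual stability condition, for any framing and any $\lambda$, including $\lambda=0$.

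The relation with the Tutte polynomial needs no bound at all.

\begin{thm}\label{thm:B}
Let $Q$ be any quiver and $\bfv$ any dimension vector with a thin vertex. Then
$$A_\bfv(q)=\sum_\gamma P_{\cF(\gamma)}(q)\,\bfT_{\Gamma(\gamma)}(1,q).$$
Here the $\cF(\gamma)$ are smooth projective varieties of graded representations of the thick part of the quiver, $P$ denotes the Poincar\'e polynomial, and the $\Gamma(\gamma)$ are explicit graphs on the set of thin vertices. If the thick vertices span paths and cycles, each $\cF(\gamma)$ is a point.
\end{thm}

The statement one would like is that $\cM$ has an affine paving for every $\bfv$ and all generic parameters. We do not prove this. For generic $\lambda$ and $\bfv$ with a thin vertex, Theorem~\ref{thm:trees} reduces it to paving the varieties $\cF(\gamma)$, and Remark~\ref{rem:limit} shows where our argument for these stops.

Pavings are classical when a torus acts with isolated fixed points, as for Hilbert schemes of the plane \cite{ES}. The fixed loci of a general quiver variety have positive dimension. Nakajima \cite{Nak} proved that they have the cohomological properties of paved varieties. For star-shaped quivers they were used to compute Betti numbers and motivic classes in \cite{FR,NR}. The closest precedent for Theorem~\ref{thm:B} is due to Gunnells, Letellier and Rodriguez Villegas \cite{GLRV}, who wrote the Kac polynomials of certain supernova quivers as sums of Tutte polynomials. In the multiplicative setting, Mellit \cite{Mel} obtained decompositions into products of tori and affine spaces.

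Our proofs have three ingredients. First we pave varieties of graded representations with one generator. We do this with short exact sequences, a method used for quiver Grassmannians in \cite{CEFR,RW}. Next we view $\cM$ as a reduction of a framed quiver variety by the torus of the thin vertices. A graded Darboux argument turns the moment map on each attracting cell into that of a toric quiver variety, and this produces the graphs and their spanning trees.

The third ingredient deals with arbitrary $\theta$. We transfer the weight of a thin vertex continuously into a flag, and record the moment at which a representation stops being stable. This is modelled on the deformation of the stability parameter in \cite[\S4.2]{AMV}. The operation on flags is the Pieri step familiar from Gelfand--Tsetlin degenerations, compare \cite{FH}.

Section~\ref{sc:back} fixes notation and Section~\ref{sc:cyclic} treats graded representations. Section~\ref{sc:trees} proves Theorem~\ref{thm:B} and cases (2) and (3) of Theorem~\ref{thm:A}. Section~\ref{sc:stab} proves case (1). An example is computed in Section~\ref{sc:example}.

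\section{Background and notation}\label{sc:back}

\subsection{Quivers}
We work over $\bC$. A quiver $Q$ has finite sets of vertices $Q_0$ and edges $Q_1$, with head and tail maps $h,t$. Loops and multiple edges are allowed. The \emph{arrows} of the double $\Qbar$ are the edges $e$ and their reverses $e^*$. We put $e^{**}=e$, $\epsilon(e)=1$ and $\epsilon(e^*)=-1$. The valence of a vertex is the number of arrows with that tail. Paths are composed from right to left. The preprojective algebra $\Pi$ is the path algebra of $\Qbar$ modulo the relations
$$\sum_{h(a)=i}\epsilon(a)\,aa^*=0,\qquad i\in Q_0.$$

Let $\Lambda$ be the abelian group generated by $\hbar$ and symbols $[a]$ for $a\in\Qbar_1$, subject to $[a]+[a^*]=\hbar$. It is free on $\hbar$ and the $[e]$ with $e\in Q_1$, and it grades $\Pi$. The degree of a path determines its length and, for each edge $e$, the number of occurrences of $e$ minus that of $e^*$. The \emph{length} of a degree is its image under the homomorphism $[a]\mapsto1$, $\hbar\mapsto2$.

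\subsection{Nakajima quiver varieties}
Fix spaces $V_i$ of dimensions $\bfv_i\geq1$. A representation of $\Qbar$ is a collection $x$ of maps $x_a\colon V_{t(a)}\to V_{h(a)}$. The group $G_\bfv=\prod_i\GL(V_i)$ preserves the form $\omega=\sum_{e\in Q_1}\Tr(dx_{e^*}\wedge dx_e)$, with moment map
$$\mu_i(x)=\sum_{h(a)=i}\epsilon(a)\,x_ax_{a^*}.$$

Take $\lambda\in\bC^{Q_0}$ and $\theta\in\bR^{Q_0}$ with $\lambda\cdot\bfv=\theta\cdot\bfv=0$. A representation is \emph{$\theta$-stable} if $\theta\cdot\dim U>0$ for every proper nonzero subrepresentation $U$. The pair $(\lambda,\theta)$ is \emph{generic} if no $\bfv'$ with $0\leq\bfv'\leq\bfv$, other than $0$ and $\bfv$, satisfies $\lambda\cdot\bfv'=\theta\cdot\bfv'=0$. We call $\lambda$ generic if $(\lambda,0)$ is, and similarly for $\theta$.

For generic $(\lambda,\theta)$ the group $G_\bfv/\bG_m$ acts freely on the stable locus of $\mu^{-1}(\lambda)$. The quotient $\cM=\cM_{\lambda,\theta}(\bfv)$ is empty or smooth of dimension $2d$, where
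$$d=1-\sum_i\bfv_i^2+\sum_{e\in Q_1}\bfv_{t(e)}\bfv_{h(e)},$$
see \cite{King,Nak}. Taking traces shows that subrepresentations of points of $\mu^{-1}(\lambda)$ satisfy $\lambda\cdot\dim U=0$. Hence we may perturb $\theta$ to be generic and rational without changing $\cM$. If $\lambda$ is generic, $\cM$ does not depend on $\theta$.

\subsection{Pavings and torus actions}
Subvarieties carry their reduced structure. A space is \emph{filtered} by $X_1,\ldots,X_m$ if these partition it and each $X_1\cup\dots\cup X_k$ is closed. It is \emph{paved} if it is filtered by affine spaces. An \emph{affine bundle} is a torsor under a vector bundle. By the Quillen--Suslin theorem, affine bundles over paved spaces are paved. So are products of paved spaces, and spaces filtered by paved ones.

We write $P_X(q)$ for the virtual Poincar\'e polynomial, normalised by $P_{\bA^1}=q$. It is additive and multiplicative, and equals $\sum_k\dim H^k(X)\,q^{k/2}$ for smooth projective $X$.

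The torus $\bT$ with character group $\Lambda$ scales $x_a$ by $[a]$. A function or form has \emph{degree} $\delta$ if it is scaled by $\delta$; thus $\mu$ and $\omega$ have degree $\hbar$.

We shall meet two families $s\colon\cN\to\bA^1$. Each is a GIT quotient of a set of pairs $(x,s)$, and $s$ is a smooth morphism of degree $\hbar$. Write $\cN_0$ for the zero fibre. Choose a cocharacter $c\colon\Lambda\to\bZ$ with all $c([a])>0$ and $\kappa:=c(\hbar)>0$, and call $c(\delta)$ the \emph{weight} of $\delta$. Then $c$ contracts the affine quotient, over which $\cN$ is projective, to a point. So all limits $\lim_{t\to0}c(t)p$ exist, and the fixed locus is a projective subvariety of $\cN_0$.

We take $c$ generic, so that its fixed locus is $\cN^\bT$. Since $\hbar\notin2\Lambda$, we may also assume that no degree of $T^*\cN_0$ along $\cN^\bT$ has weight $\kappa/2$. Call $C\subset\cN^\bT$ \emph{admissible} if it is a smooth connected affine subvariety on which the homogeneous summands of $T^*\cN_0$ are trivial. Affine spaces are admissible, and each component of $\cN^\bT$ can be filtered by admissible subvarieties.

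\begin{lem}\label{lm:BB}
Filter each component of $\cN^\bT$ by admissible subvarieties $C$. Then $\cN$ is filtered by the sets $\cN_C=\{p : \lim_{t\to0}c(t)p\in C\}$. The ring $\cO(\cN_C)$ is a polynomial ring over $\cO(C)$. As variables one may take $s$ and any homogeneous functions whose differentials along $C$ form a basis of the positive weight part of $T^*\cN_0$.
\end{lem}

\begin{proof}
By \cite{BB1,BB2}, $\cN$ is filtered by the attracting sets of the fixed components, and these are locally trivial fibrations with fibre the positive part of the tangent space. So $\cO(\cN_C)$ is graded and is locally a polynomial ring over its weight zero part $\cO(C)$. Let $\mathfrak m$ be the ideal of positive weight. As $s$ is smooth, the stated functions give a basis of $\mathfrak m/\mathfrak m^2$. They generate by induction on the weight, and are algebraically independent for dimension reasons.
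\end{proof}

\begin{cor}\label{cor:local}
Let $\theta$ be generic. If $\cM_{0,\theta}(\bfv)^\bT$ is paved, so is $\cM_{\lambda,\theta}(\bfv)$ for every $\lambda$. Moreover $P_\cM(q)=q^dA_\bfv(q)$ for all generic $(\lambda,\theta)$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lm:BB} to $\{(x,s):\mu(x)=s\lambda,\ x\text{ is $\theta$-stable}\}/G_\bfv$ and set $s=1$. We find that $\cM_{\lambda,\theta}(\bfv)$ is filtered by spaces $C\times\bA^m$, with $m$ independent of $\lambda$. This proves the first claim and shows that $P_\cM$ does not depend on $\lambda$.

For generic integral $\lambda$, the variety has $q^dA_\bfv(q)$ points over finite fields $\mathbb F_q$ of large characteristic \cite[\S2.2]{CBV}. By Katz's theorem \cite[Appendix]{HRV}, this counting polynomial is $P_\cM$.
\end{proof}

This already gives the last sentence of Theorem~\ref{thm:A}.

\section{Cyclic representations}\label{sc:cyclic}

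In this section $Q$ is any quiver. For $j\in Q_0$, let $\Pi_j$ be the left $\Pi$-module spanned by the paths starting at $j$.

\begin{defn}
A \emph{cyclic representation at $j$} is a finite-dimensional $\Lambda$-graded quotient of $\Pi_j$. Its \emph{generator} is the image of the trivial path. The cyclic representations of graded dimension $\gamma=(\gamma_{i,\delta})$ form a closed subvariety $\cF_j(\gamma)$ of a product of Grassmannians. We put $|\gamma|_i=\sum_\delta\gamma_{i,\delta}$.
\end{defn}

Suppose that $Q$ has no branch vertex, so that it is a union of paths and cycles. The relations then allow us to reorder the steps of a path, up to sign, unless the path vanishes. So $\Pi_j$ has dimension at most one at each vertex and degree, and each nonempty $\cF_j(\gamma)$ is a point. These points correspond to Young diagrams, in which the two coordinates of a box count the steps in the two directions.

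The next lemma is a substitute for this when branch vertices are present.

\begin{lem}\label{lm:paths}
Let $Y$ be a cyclic representation at $k$ with generator $u'$, and let $Y_+$ be its part of positive length. Suppose that $Y_+$ has dimension at most one at each branch vertex, and that $b^*bu'=0$ for every arrow $b$. Then $\Pi_k$ is one-dimensional at each vertex and degree at which $Y$ is nonzero.
\end{lem}

\begin{proof}
Call a path $w$ \emph{live} if $wu'\neq0$. Its initial segments give linearly independent vectors. So a live path visits each branch vertex at most once at positive times.

\emph{A live path never backtracks.} Otherwise take a shortest live path ending in $b^*b$. It has length at least three, so it is $b^*bb'w_0$, and $b\neq b'^*$ by minimality. It visits $i=t(b)$ twice at positive times, so $b$ and $b'^*$ are the only arrows with tail $i$. The relation at $i$ gives $b^*b=\pm b'b'^*$. Thus $b'^*b'w_0$ is live and shorter, a contradiction.

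\emph{A live path does not contain both an arrow and its reverse.} Otherwise take occurrences of $b$, and later of $b^*$, that are as close together as possible. They are not adjacent. Let $b'$ be the arrow following $b$, and $b''$ the arrow preceding $b^*$. Then $b^*$, $b'$ and $b''^*$ have tail $h(b)$, and they are distinct by minimality. So $h(b)$ is a branch vertex visited twice at positive times, which is impossible.

Now let $w$ be live, and let $w'$ be a path from $k$ with the same endpoint and degree. By the last paragraph, $w'$ uses the same arrows as $w$ with the same multiplicities. If $w'\neq w$, remove their longest common final segment. What remains of $w$ and $w'$ ends at a common vertex $i$, with different last arrows $b$ and $b'$. Then $b'$ occurs earlier in $w$, followed by some arrow $b''$. The arrows $b^*$, $b'^*$ and $b''$ are distinct and have tail $i$, and $w$ visits $i$ twice at positive times. This is again impossible, so $w'=w$.
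\end{proof}

\begin{notn}\label{notn:ext}
Fix $j$, $\gamma$ and an arrow $a\colon j\to k$ with $\gamma_{k,[a]}\neq0$. If $X\in\cF_j(\gamma)$ has generator $u$, then $u'=au$ spans $X_{k,[a]}$. Put
$$X'=\Pi u',\qquad X''=X/X'.$$
Both are cyclic, after shifting the grading of $X'$. The graded dimension of $X'$ is lower semicontinuous. So $\cF_j(\gamma)$ is filtered by the loci $\Sigma$ on which it is constant. Each comes with a morphism
$$\Sigma\longrightarrow B=\cF_k(\gamma')\times\cF_j(\gamma'').$$
For $(X',X'')\in B$ let $Y=\bC u'\oplus X''$, where $a^*u'=u$ and all other arrows kill $u'$. Since $au=0$ in $X''$, this is a cyclic representation at $k$, with $u'$ in degree $0$ and $u$ in degree $[a^*]$.
\end{notn}

\begin{lem}\label{lm:ext}
There are a vector bundle $E$ on $B$ and a linear form $\ell\colon E\to\cO_B$ with $\Sigma\simeq\ell^{-1}(1)$. The form $\ell$ vanishes on the fibre over $(X',X'')$ if and only if $Y$ is a quotient of $X'$ as a cyclic representation.
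\end{lem}

\begin{proof}
Grade $X'$ so that $u'$ has degree $[a]$. Graded extensions of $X''$ by $X'$ are classified by the middle cohomology of the complex of vector bundles
\begin{multline*}
\bigoplus_i\Hom(X''_i,X'_i)_0\xrightarrow{\ \partial_0\ }\bigoplus_{b\in\Qbar_1}\Hom(X''_{t(b)},X'_{h(b)})_{[b]}\\
\xrightarrow{\ \partial_1\ }\bigoplus_i\Hom(X''_i,X'_i)_\hbar,
\end{multline*}
where $\partial_0(\xi)_b=x'_b\xi-\xi x''_b$ and $\partial_1(\eta)_i=\sum_{h(b)=i}\epsilon(b)(x'_b\eta_{b^*}+\eta_bx''_{b^*})$. The last term is dual to the space of vertex-preserving linear maps $\phi\colon X'\to X''$ of degree $-\hbar$, and
\begin{equation}\label{eq:dual}
\Tr(\phi\,\partial_1\eta)=\sum_b\epsilon(b)\Tr\big((x''_{b^*}\phi-\phi x'_{b^*})\,\eta_b\big).
\end{equation}

A homomorphism $X''\to X'$ of degree $0$ kills $u$, as $X'$ lies in positive length. A homomorphism $X'\to X''$ of degree $-\hbar$ kills $u'$, as $X''$ has nothing in length $-1$. So $\partial_0$ is injective and $\partial_1$ is surjective on every fibre, and $E=\ker\partial_1/\im\partial_0$ is a vector bundle.

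Define $\ell$ by $\eta_a(u)=\ell(\eta)u'$. It vanishes on $\im\partial_0$. An extension with $\ell=1$ is generated by $u$ and has $\Pi au=X'$, so it is a point of $\Sigma$. Conversely, $X'$ is a subbundle of the universal representation over $\Sigma$, and local splittings give the inverse morphism $\Sigma\to\ell^{-1}(1)$.

The form $\ell$ vanishes on $\ker\partial_1$ precisely when it has the shape \eqref{eq:dual} for some $\phi$. Let $\pi\colon X'\to\bC$ be the coefficient of $u'$. After a change of sign, the condition says that $\phi$ commutes with all arrows other than $a^*$, and that $\phi x'_{a^*}-x''_{a^*}\phi=\pi(\cdot)u$. Equivalently, $\pi(\cdot)u'+\phi$ is a graded homomorphism $X'\to Y$ preserving the generators.
\end{proof}

\begin{thm}\label{thm:cyclic}
If $|\gamma|_i\leq3$ for every branch vertex $i$, then $\cF_j(\gamma)$ is paved.
\end{thm}

\begin{proof}
We use induction on the total dimension. If there is no arrow $a$ as in Notation~\ref{notn:ext}, then $\cF_j(\gamma)$ is at most a point. Otherwise it suffices to pave each $\Sigma$, and $B$ is paved by induction. If $\ell$ is nonzero on every fibre, then $\Sigma$ is an affine bundle over $B$ and we are done.

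Suppose instead that $Y$ is a quotient of $X'$ at one point of $B$. Then $|\gamma'|_i\geq|\gamma''|_i$ for all $i$, so $|\gamma''|_i\leq1$ at each branch vertex. By Lemma~\ref{lm:paths}, $\Pi_k$ is one-dimensional wherever $Y$ is nonzero. A cyclic representation at $k$ therefore has $Y$ as a quotient if and only if it is nonzero at all those vertices and degrees. This condition depends only on $\gamma'$ and $\gamma''$, so it holds throughout $B$. Hence $\ell=0$ and $\Sigma$ is empty.
\end{proof}

\begin{rem}\label{rem:limit}
This is the only place where the bound $3$ is used. When $|\gamma|_j=4$, the zero locus of $\ell$ need not be all or nothing. At the central vertex of $\widetilde D_4$ it can be the diagonal in $B=\bP^1\times\bP^1$. We do not know how to pave $\Sigma$ in general.
\end{rem}

\section{Cell decomposition by spanning trees}\label{sc:trees}

\subsection{Thin vertices as a framing}
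Let $I$ be a nonempty set of thin vertices. Put $J=Q_0\setminus I$, and let $Q_J$ be the full subquiver on $J$. In this section we assume
\begin{equation}\label{eq:hyp}
\begin{gathered}
\lambda\cdot\bfv'\neq0\ \text{ whenever } 0\leq\bfv'\leq\bfv\text{ and }\bfv'\text{ is not constant on }I,\\
\theta_j>0\ \text{ for all } j\in J.
\end{gathered}
\end{equation}
A subrepresentation of a point of $\mu^{-1}(\lambda)$ then contains all of $V_I=\bigoplus_{i\in I}V_i$ or none of it. So the point is stable exactly when it is generated by $V_I$. Consider the family of framed quiver varieties
$$\cN=\{(x,s): \mu_j(x)=s\lambda_j\text{ for }j\in J,\ V_I\text{ generates }x\}\Big/\prod_{j\in J}\GL(V_j).$$
The group acts freely, so $s$ is smooth and $\omega$ descends to a relative symplectic form.

The torus $H=\bG_m^I$ acts on $\cN$ through a homomorphism $H\to\bT$ on which $\hbar$ is trivial. If $\xi_i$ is the vector field of its $i$-th factor, then $d\mu_i=-\iota_{\xi_i}\omega$ along the fibres of $s$. We have
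$$\cM=\{p\in\cN: s=1,\ \mu_i=\lambda_i\text{ for }i\in I\}/H.$$

A point of $\cN^\bT$ is a $\Lambda$-graded representation with $V_I$ in degree $0$ and each $x_a$ of degree $[a]$. As $V_I$ generates, the arrows with head in $I$ act by zero. For each arrow $f$ from $I$ to $J$, the image of $x_f$ generates a cyclic representation $X^f$ of $Q_J$, with its grading shifted by $[f]$. Different $X^f$ have no degree in common, so $\bigoplus_{j\in J}V_j=\bigoplus_fX^f$. Consequently
$$\cN^\bT=\bigsqcup_\gamma\cF(\gamma),\qquad \cF(\gamma)=\prod_f\cF_{h(f)}(\gamma^f).$$
The factors are formed for $Q_J$, and $\gamma=(\gamma^f)$ runs over tuples with $\sum_f|\gamma^f|_j=\bfv_j$ for all $j\in J$. We discard empty terms. The $\cF(\gamma)$ are smooth and projective, being unions of fixed components.

For $i\in I$, let $V^{(i)}$ be the sum of $V_i$ and the $X^f$ with $t(f)=i$, and let $\bfv^{(i)}$ be its dimension vector. Put $\chi_i=\sum_\delta(\dim V_{i,\delta})e^\delta$ for $i\in Q_0$, and let a bar denote $e^\delta\mapsto e^{-\delta}$. The degrees of $T^*\cN_0$ along $\cF(\gamma)$ are the terms of
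\begin{equation}\label{eq:char}
\sum_{a\in\Qbar_1}e^{[a]}\chi_{t(a)}\overline{\chi_{h(a)}}-(1+e^\hbar)\sum_{j\in J}\chi_j\overline{\chi_j}.
\end{equation}
They all occur among the degrees of the matrix entries of $x$. An entry from $V^{(i)}$ to $V^{(i')}$ has a degree whose restriction to $H$ is $\mathbf e_{i'}-\mathbf e_i\in\bZ^I$.

\begin{defn}
The graph $\Gamma(\gamma)$ has vertex set $I$. It has one edge for each term $e^\delta$ of \eqref{eq:char}, counted with multiplicity, with $0<c(\delta)<\kappa/2$. This edge runs from $i$ to $i'$ if $\delta|_H=\mathbf e_{i'}-\mathbf e_i\neq0$, and is a loop at an arbitrary vertex if $\delta|_H=0$.
\end{defn}

If $J$ is empty, there is a single $\gamma$, and $\Gamma(\gamma)$ is the underlying graph of $Q$.

\subsection{The moment map on a cell}
Let $C\subset\cF(\gamma)$ be admissible, and number the edges of $\Gamma=\Gamma(\gamma)$ from $1$ to $n$.

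\begin{lem}\label{lm:darboux}
There are homogeneous coordinates $s,z_1,\ldots,z_n,y_1,\ldots,y_n,w_1,\ldots,w_r$ on $\cN_C$ over $C$ with the following properties. The function $z_k$ has the degree attached to the edge $k$, and $y_kz_k$ has degree $\hbar$. We have $n+r=d+\#I-1$. For each $i\in I$,
\begin{equation}\label{eq:toric}
\mu_i-s\lambda_i=\sum_{h(k)=i}y_kz_k-\sum_{t(k)=i}y_kz_k-s\,\lambda\cdot\bfv^{(i)}.
\end{equation}
\end{lem}

\begin{proof}
Take coordinates as in Lemma~\ref{lm:BB}, and let $z_1,\ldots,z_n$ be those of weight less than $\kappa/2$. Both $s$ and $\omega$ have weight $\kappa$. So the restriction of $\omega$ to $\cN_C$ is $s\omega_0+\omega_1$, where $\omega_0$ is a form on $C$ and $\omega_1$ does not involve $s$. The form $\omega_1$ is closed and of positive weight. Contracting with the Euler vector field gives $\omega_1=d\alpha$, with $\alpha$ of degree $\hbar$.

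Suppose that $\alpha$ has a term $g\,dw$, where $w$ is a coordinate of weight greater than $\kappa/2$. Then $g$ has weight less than $\kappa/2$, so it is a polynomial in the $z_k$ over $\cO(C)$. Replacing each such term by $-w\,dg$ does not change $d\alpha$. We may thus assume that
$$\alpha=\beta+\sum_ky_k\,dz_k,$$
where $\beta$ is a combination of forms pulled back from $C$, and $y_kz_k$ has degree $\hbar$.

At a point of $C$, the form $\omega$ pairs degree $\delta$ perfectly with degree $\hbar-\delta$. It is therefore nondegenerate on the part of $T\cN_0$ with weights strictly between $0$ and $\kappa$, where it equals $\sum_kdy_k\wedge dz_k$. So the $dy_k$ form a basis of the part of $T^*\cN_0$ with weights strictly between $\kappa/2$ and $\kappa$. By Lemma~\ref{lm:BB} we may use the $y_k$ as coordinates. The remaining coordinates $w_1,\ldots,w_r$ have weight at least $\kappa$. The same pairing shows that $n+r=\frac12\dim\cN_0$, which is $d+\#I-1$.

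The torus $H$ preserves $\alpha$ and acts trivially on $C$. Hence $\mu_i-\iota_{\xi_i}\alpha$ has zero differential along the fibres of $s$. Being of degree $\hbar$, it equals $m_is$ for a constant $m_i$. Also $\iota_{\xi_i}\alpha$ is the difference of the two sums in \eqref{eq:toric}.

To find $m_i$, restrict to the locus $z=y=w=0$. This is connected, is fixed by $H$, and contains $C$. Its points are thus direct sums of representations with dimension vectors $\bfv^{(i)}$. Taking the trace of $\mu$ on the $i$-th summand gives $\mu_i+s\sum_{j\in J}\lambda_j\bfv^{(i)}_j=0$. So $m_i=\lambda_i-\lambda\cdot\bfv^{(i)}$.
\end{proof}

\begin{thm}\label{thm:trees}
Assume \eqref{eq:hyp}, and filter the components of each $\cF(\gamma)$ by admissible subvarieties $C$. Then $\cM$ is filtered by subvarieties
$$\cM_{C,T}\simeq C\times\bA^{d+\extact(T)},$$
where $C\subset\cF(\gamma)$ and $T$ is a spanning tree of $\Gamma(\gamma)$. In particular, if every $\cF(\gamma)$ is paved then so is $\cM$.
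\end{thm}

\begin{proof}
The $\cN_C$ are $H$-invariant, so they induce a filtration of $\cM$. By Lemma~\ref{lm:darboux}, the piece belonging to $C$ is the product of $C$ with the quotient by $H$ of the set of $(z,y,w)$ satisfying
\begin{equation}\label{eq:level}
\sum_{h(k)=i}y_kz_k-\sum_{t(k)=i}y_kz_k=\lambda\cdot\bfv^{(i)},\qquad i\in I.
\end{equation}
These are the equations of a toric quiver variety for $\Gamma$, and we conclude as in the case $\theta=0$ of \cite{AMV}.

By \eqref{eq:hyp}, the right hand sides of \eqref{eq:level} have nonzero sum over every proper nonempty subset of $I$. So the edges with $z_k\neq0$ form a connected spanning subgraph. Scan these edges from the largest to the smallest, keeping each one that closes no cycle. This selects the lexicographically largest spanning tree of the subgraph, so the loci on which the selected tree is constant form a filtration.

A tree $T$ is selected exactly when $z_k\neq0$ for $k\in T$, and $z_k=0$ for every $k\notin T$ that is not externally active. The diagonal of $H$ acts trivially, and we use the rest of $H$ to make $z_k=1$ on $T$. The equations \eqref{eq:level} then determine the $y_k$ with $k\in T$. The free coordinates are the $w_k$, the $n-\#I+1$ coordinates $y_k$ with $k\notin T$, and the $z_k$ on externally active edges. Their number is $d+\extact(T)$.
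\end{proof}

\begin{cor}\label{cor:AB}
Theorem~\ref{thm:B} and cases (2) and (3) of Theorem~\ref{thm:A} hold.
\end{cor}

\begin{proof}
If $\lambda$ is generic, let $I$ be the set of all thin vertices. We are free to choose $\theta$, so \eqref{eq:hyp} can be arranged. In case (3), let $I=\{\infty\}$; the first condition of \eqref{eq:hyp} is then vacuous. In both cases Theorem~\ref{thm:cyclic}, applied to $Q_J$, paves the $\cF(\gamma)$, and Theorem~\ref{thm:trees} paves $\cM$.

For Theorem~\ref{thm:B}, choose a generic $\lambda$, which exists as $\bfv$ has an entry $1$. With $\bL=[\bA^1]$, Theorem~\ref{thm:trees} gives
$$[\cM]=\bL^d\sum_\gamma[\cF(\gamma)]\,\bfT_{\Gamma(\gamma)}(1,\bL)$$
in the Grothendieck ring of varieties. Now apply Corollary~\ref{cor:local}. The last claim was noted at the start of Section~\ref{sc:cyclic}.
\end{proof}

\section{Cell decomposition for arbitrary stability}\label{sc:stab}

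In case (1) of Theorem~\ref{thm:A}, the fixed components of $\cM_{0,\theta}(\bfv)$ turn out to be products of moduli spaces of linear algebra data, which we call chains. We pave these spaces first.

\subsection{Chains}
A \emph{weighted flag} on a vector space is a decreasing filtration $G^{\geq r}$ indexed by $r\in\bR$. Its \emph{weights} are the numbers $r$, each with multiplicity $\dim G^{\geq r}/G^{>r}$.

\begin{defn}
A \emph{chain} $X$ is a graded vector space $W=W_0\oplus\dots\oplus W_m$ with the following data.
\begin{enumerate}
\item Two weighted flags $F$ and $G$ on each $W_k$. The weights of $F$ are non-negative, and for $k\geq1$ they take at most one positive value. We write $K=F^{>0}$.
\item Finitely many labelled lines $L$, each lying in some $W_k$ and carrying a weight $\alpha_L>0$. They need not be distinct.
\item An endomorphism $y$ of degree $1$ with $y(W)\subset K\subset\ker y$.
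\end{enumerate}
The \emph{type} of $X$ records the dimensions, labels, weights and multiplicities. Its \emph{degree} $\deg X$ is the sum of all the weights of $F$, $G$ and the lines.
\end{defn}

A \emph{subchain} is a graded $y$-invariant subspace $U$, with the induced flags and the lines it contains. The quotient $X/U$ has the image flags and the images of the other lines. Thus $\deg X=\deg U+\deg X/U$. As a function of $U$, the degree is a multiple of $\dim U_k$ for each $k$, plus a positive combination of terms $\dim(U\cap A)$, where $A$ is a step of a flag or a line. Hence
\begin{equation}\label{eq:super}
\deg(U\cap U')+\deg(U+U')\geq\deg U+\deg U',
\end{equation}
and the inequality is strict if some line lies in $U+U'$ but in neither summand.

A chain of degree zero is \emph{stable} if all proper nonzero subchains have negative degree, and \emph{semistable} if none has positive degree. By \eqref{eq:super}, an extension of semistable chains is semistable. A type of degree zero is \emph{generic} if all its semistable chains are stable.

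A \emph{morphism} $\phi\colon X\to X'$ is a graded linear map that commutes with $y$, respects the filtrations, and maps each line into the line with the same label, or to zero if there is none. Lines with the same label have the same weight. We have
\begin{equation}\label{eq:hom}
\deg(X/\ker\phi)\leq\deg\im\phi.
\end{equation}
It follows that a stable chain has only scalar endomorphisms.

The chain structures of type $\tau$ on a fixed $W$ form a vector bundle over a product of flag varieties. The group $\prod_k\GL(W_k)$ acts on the open stable locus, freely modulo scalars. We denote the quotient by $M(\tau)$. It exists as an algebraic space, which is all we need.

A line $L\subset W_0$ has \emph{level} $g$ if it lies in $G^{\geq g}$ but not in $G^{>g}$. The space $M(\tau)$ is filtered by the loci $M(\tau,L,g)$ on which $L$ has a given level.

\begin{lem}\label{lm:nolines}
Let $\tau$ be generic, with $M(\tau)\neq\emptyset$, $\dim W>1$ and $W_0\neq0$. If there are no lines in $W_0$, then $M(\tau)\simeq M(\tau')$ for a generic type $\tau'$ of smaller dimension.
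\end{lem}

\begin{proof}
Let $X$ be stable. On $W_0$, refine $F$ by inserting $\ker y$, and choose a basis adapted to both this flag and $G$. A basis vector in $\ker y$ would span a direct summand of $X$, contradicting stability. So $y$ is injective on $W_0$, and $K\cap W_0=0$. Let $g$ be the least weight of $G$ on $W_0$. The quotient chain $W_0/G^{>g}$ has positive degree, so $g>0$.

Let $b$ be the positive weight of $F$ on $W_1$. Define a chain $X'$ on $W_1\oplus\dots\oplus W_m$ by refining $F$ on $W_1$: we give $y(W_0)\subset K$ the flag $G$, with all its weights increased by $b$. This identifies chains of type $\tau$ with $y|_{W_0}$ injective and chains of a type $\tau'$, compatibly with families and isomorphisms.

If $U'$ is a subchain of $X'$, then $(W_0\cap y^{-1}U')\oplus U'$ is a subchain of $X$ of the same degree. Since $g>0$, any other subchain $U_0\oplus U'$ of $X$ has smaller degree. So stability and semistability are both preserved.
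\end{proof}

\subsection{Absorbing a line}
Fix a generic type $\tau$, a line $L\subset W_0$ of weight $\alpha$, and a level $g$. A small change of the weights that keeps the degree zero does not alter the stable locus. We may therefore assume that the nonzero weights of the steps of $F$, the weights of the steps of $G$, and the weights of the lines other than $L$ are linearly independent over $\mathbb Q$. Here steps in different $W_k$ are regarded as distinct. We call these the \emph{old} weights. Then
\begin{equation}\label{eq:old}
\text{a nonzero chain with only old weights has nonzero degree.}
\end{equation}
The weight $0$ of $F$ is of course also permitted in \eqref{eq:old}. It follows that a type of degree zero is generic if it has just one other weight, of multiplicity one. Indeed, \eqref{eq:old} applies either to a given subchain or to its quotient.

\begin{notn}\label{notn:flow}
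Let $g'$ be the next weight of $G$ on $W_0$ above $g$, or $\infty$ if there is none. Since $-\alpha$ is a positive combination of the old weights, $\alpha\neq g'-g$. Put $t_1=\min(\alpha,g'-g)$.

Let $X$ be a chain of type $\tau$ in which $L$ has level $g$. For $0<t<t_1$, define $X_t$ by inserting into $G$ the step $S=G^{>g}+L$ with weight $g+t$, and giving $L$ the weight $\alpha-t$. We also define $X_{t_1}$. If $t_1=\alpha$ we discard $L$, and otherwise we merge the two steps of weight $g'$. Its type is denoted $\tau'$, and is generic.

All the $X_t$ have the same subchains, and
\begin{equation}\label{eq:flow}
\deg_tU=\deg U+t\,\varepsilon(U),
\end{equation}
where $\varepsilon(U)=1$ if $L\subset U+G^{>g}$ and $L\not\subset U$, and $\varepsilon(U)=0$ otherwise. For $0<t<t_1$, we have $\varepsilon(U)=1$ exactly when $U$ carries the weight $g+t$ and $X_t/U$ carries $L$.
\end{notn}

By \eqref{eq:flow}, stability can be lost as $t$ increases but never gained. The loci on which $X_t$ is stable thus form a decreasing family of open subsets of $M(\tau,L,g)$.

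\begin{lem}\label{lm:end}
The locus on which $X_{t_1}$ is stable is an affine bundle over $M(\tau')$ if $t_1=\alpha$, and over $M(\tau',L,g')$ otherwise.
\end{lem}

\begin{proof}
In the first case, $X$ is recovered from $X_{t_1}$ by choosing a line of $S$ outside the hyperplane $G^{>g}$. In the second, it is recovered by choosing a hyperplane of $S/G^{>g'}$ that does not contain the image of $L$. Each set of choices is a torsor under a vector bundle on which scalars act trivially. By \eqref{eq:flow}, every choice gives a stable $X$.
\end{proof}

For every other point of $M(\tau,L,g)$ there is a time $t\in(0,t_1)$ at which $X_t$ is semistable but not stable. Only finitely many times occur.

\begin{lem}\label{lm:split}
Let $0<t<t_1$, and let $X_t$ be semistable but not stable. Then $X_{t'}$ is stable for $t'<t$, and $X_t$ has a unique proper nonzero subchain $U$ of degree zero. We have $\varepsilon(U)=1$, and $U$ and $X_t/U$ are stable of generic types $\tau_1$ and $\tau_2$.
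\end{lem}

\begin{proof}
If $U$ is proper and nonzero with $\varepsilon(U)=0$, then $U$ or $X_t/U$ has only old weights, so $\deg_tU\neq0$. Hence all proper nonzero subchains of degree zero have $\varepsilon=1$. With \eqref{eq:flow}, this gives stability at earlier times.

If $U$ and $U'$ are two such subchains, then equality holds in \eqref{eq:super}. So $U+U'$ has degree zero and does not contain $L$. The chain $(U+U')/U$ then has degree zero and only old weights, so it vanishes. By symmetry $U=U'$.

Finally, $U$ and $X_t/U$ are semistable, and each has just one weight that is not old, of multiplicity one.
\end{proof}

\begin{lem}\label{lm:wall}
Fix $t$. The locus in $M(\tau,L,g)$ on which $X_t$ is semistable but not stable is a disjoint union of open and closed subsets indexed by the pairs $(\tau_1,\tau_2)$ that occur. Each is an affine bundle over $M(\tau_1)\times M_2$, where $M_2\subset M(\tau_2)$ is the locus on which $L$ has level greater than $g+t$.
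\end{lem}

\begin{proof}
Consider the pairs $(X,U)$ as in Lemma~\ref{lm:split}. The condition $\deg_tU\geq0$ is closed, so the space of pairs is proper over the locus on which $X_t$ is semistable. The type of $U$ is locally constant on it, since the terms $\dim(U\cap A)$ are upper semicontinuous and a positive combination of them is constant.

The projection $(X,U)\mapsto X$ is injective by Lemma~\ref{lm:split}. A tangent vector to its fibre is a graded map $U\to W/U$ that preserves $y$-invariance and each $\dim(U\cap A)$ to first order. In other words, it is a morphism $U\to X_t/U$. By stability and \eqref{eq:hom}, a nonzero morphism would be bijective with equality in \eqref{eq:hom}. But the target has the additional line $L$, which makes that inequality strict. So the projection is a closed immersion, and it remains to describe the pairs of a given type.

Let $Z$ be the variety of chain structures on $W$ of the type of $X_t$ that satisfy $L\subset S$, where $S=G^{\geq g+t}$. It is a vector bundle over a tower of Grassmann bundles, so it is smooth. The map $X\mapsto X_t$ identifies the chains of level $g$ with the open subset on which
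$$\ell\colon L\longrightarrow S/G^{>g+t}$$
is nonzero.

Fix a graded splitting $W=U\oplus U^c$, and let $\bG_m$ scale $U$. The direct sums of chains of types $\tau_1$ and $\tau_2$ form a fixed component $Z_1\times Z_2$. On $Z_2$ the condition $L\subset S$ says that $L$ has level greater than $g+t$. The attracting set $Z^+$ of this component consists of the structures in which $U$ is a subchain of type $\tau_1$.

The only positive tangent weight is $1$. By homogeneity, $Z^+$ is a vector bundle over $Z_1\times Z_2$, the unipotent group of graded maps $U^c\to U$ acts on it by translations, and $\ell$ is a linear form with values in a line bundle. This form is nonzero on every fibre. To see this, start from the direct sum and replace $L$ by the graph of a map $L\to S\cap U$ whose image is not in $G^{>g+t}$.

Now restrict to the stable loci of $Z_1$ and $Z_2$. Every point of $Z^+$ with $\ell\neq0$ is semistable, so it equals $X_t$ for a stable $X$, by Lemma~\ref{lm:split}. Such a point has only scalar automorphisms. The translations therefore act freely, and the quotient of $Z^+$ by them is a vector bundle $E$, to which $\ell$ descends. Dividing by $\bG_m$ gives $\bP(E)\setminus\bP(\ker\ell)$. This is a torsor under $\Hom(E/\ker\ell,\ker\ell)$, on which the scalars of $U$ and of $U^c$ act trivially. It descends to the required affine bundle.
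\end{proof}

\begin{prop}\label{prop:chains}
For every generic type $\tau$, the spaces $M(\tau)$ and $M(\tau,L,g)$ are paved.
\end{prop}

\begin{proof}
We use induction on $\dim W$, and then on the number of lines. The case $\dim W=1$ is trivial, and after renumbering we may assume that $W_0\neq0$. If $W_0$ contains no lines, we apply Lemma~\ref{lm:nolines}.

Otherwise it suffices to pave each $M(\tau,L,g)$. For this we use a further induction on the number of weights of $G$ on $W_0$ above $g$. The space is filtered by the loci of Lemmas~\ref{lm:end} and~\ref{lm:wall}. In Lemma~\ref{lm:end}, the base has either fewer lines or fewer weights above the level of $L$. In Lemma~\ref{lm:wall}, both types have smaller dimension, and $M_2$ is filtered by spaces $M(\tau_2,L,g'')$. So all the bases are paved.
\end{proof}

\subsection{From quiver varieties to chains}

\begin{thm}\label{thm:stab}
Suppose that every edge of $Q$ has a thin end. Then $\cM_{\lambda,\theta}(\bfv)$ is paved for all generic $(\lambda,\theta)$.
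\end{thm}

\begin{proof}
We may take $\theta$ generic. By Corollary~\ref{cor:local} it suffices to pave $\cM_{0,\theta}(\bfv)^\bT$. Write $\bT=\ker\hbar\times\bG_m$, where the second factor scales the reversed edges.

\emph{Reduction to a tree.} Let $\widehat Q$ be the abelian cover of $Q$. It has vertex set $Q_0\times\bZ^{Q_1}$, and edges $(t(e),\delta)\to(h(e),\delta+[e])$. The fixed locus of $\ker\hbar$ is the disjoint union of the quiver varieties of $\widehat Q$, with the lifted parameters, over the dimension vectors with connected support that lift $\bfv$, taken up to translation. This is the usual localisation, see \cite[\S2.3]{MO} and \cite{FW}.

Each edge of $Q$ has a thin end, so it has at most one lift inside such a support. A cycle in the support would then map to a closed walk with distinct edges, and such a walk does not lift to a closed one. So we may assume that $Q$ is a tree, and we must pave the fixed locus of $\bG_m$. On a tree, reversing an edge changes this action only by a change of bases, so the orientation is immaterial.

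\emph{Reduction to a star.} Suppose that $Q$ is the union of two subtrees meeting in a thin vertex $i$. The group $G_\bfv/\bG_m$ is $\prod_{j\neq i}\GL(V_j)$, and the equation at $i$ follows from the others by taking traces. So the quiver variety is the product of those of the two subtrees, with generic stability parameters. Cutting at every thin vertex, we may assume that $Q$ is a star, with a space $V$ at its centre and lines $L$ at its leaves.

Let $\theta_0$ be the parameter at the centre. It is nonzero, and after dualising we may assume $\theta_0>0$. Put $W=\bigoplus L$. A representation consists of maps $x\colon W\to V$ and $x^*\colon V\to W$, and stability forces $x$ to be surjective. It is thus given by $K=\ker x$ and $y=x^*x$. The equations say that $y(W)\subset K\subset\ker y$ and that the diagonal entries of $y$ vanish. It is stable if and only if
\begin{equation}\label{eq:star}
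\sum_{L\subset U}\theta_L+\theta_0\big(\dim U-\dim(U\cap K)\big)>0
\end{equation}
for each proper nonzero $y$-invariant $U$ that is a sum of some of the lines.

The fixed locus is a disjoint union, over the gradings of $W$ by degrees assigned to the lines, up to a shift. Each piece is the space of stable pairs with $K$ graded and $y$ of degree $1$, modulo scaling of the lines. The diagonal entries of such a $y$ vanish automatically.

\emph{Passage to chains.} Fix the grading and the dimensions of the $K\cap W_k$, and take $N\gg0$. Let $\tau$ be the type in which $F$ has weight $\theta_0$ on $K$ and $0$ on $W/K$, the flag $G$ has the single weight $-N$, and $\alpha_L=N-\theta_L-\theta_0$. For any chain of this type,
$$\deg U=N\big(\#\{L\subset U\}-\dim U\big)+\theta_0\dim(U\cap K)-\sum_{L\subset U}(\theta_L+\theta_0).$$
If the lines in some $W_k$ span a proper subspace $U_k$, then $U_k\oplus\bigoplus_{l>k}W_l$ has positive degree. So the lines of a semistable chain decompose $W$.

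When they do, a subchain that is not a sum of lines has negative degree. The degree of a sum of lines is minus the left hand side of \eqref{eq:star}, which is nonzero for proper nonzero $U$ as $\theta$ is generic. So $\tau$ is generic, and $M(\tau)$ is the corresponding piece of the fixed locus. Proposition~\ref{prop:chains} paves it.
\end{proof}

Together with Corollary~\ref{cor:AB}, this proves Theorem~\ref{thm:A}.

\section{An example: a loop with two legs}\label{sc:example}

Let $Q$ have one vertex of dimension $2$ carrying a loop $e$, and two thin vertices joined to it by edges $f_1$ and $f_2$. Then $d=3$. We take $\lambda$ generic and let $I$ consist of the two thin vertices.

Write $t_1$, $t_2$, $u_1$, $u_2$ for the characters of degrees $[e]$, $[e^*]$, $[f_1]$, $[f_2]$, and put $\rho=u_2/u_1$. The fixed points of $\cN$ are the five pairs of Young diagrams with two boxes in all. Recording a diagram by the sum $D$ of the monomials of its boxes, we have $\chi=u_1D_1+u_2D_2$ at the thick vertex. Formula \eqref{eq:char} becomes
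$$(t_1+t_2-1-t_1t_2)\,\chi\overline\chi+(u_1+u_2)\,\overline\chi+t_1t_2(u_1^{-1}+u_2^{-1})\,\chi.$$
Choose $c$ with $0<c(t_1)\ll c(\rho)\ll\kappa$. Terms involving $\rho$ give edges between the two thin vertices, and the other terms give loops.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
$(D_1,D_2)$ & terms of weight in $(0,\kappa/2)$ & $\bfT_\Gamma(1,q)$\\ \hline
$(1+t_1,\,0)$ & $t_1,\ t_1^2,\ \rho,\ \rho t_1^{-1}$ & $q^3+q^2$\\
$(1+t_2,\,0)$ & $t_1,\ \rho$ & $q$\\
$(1,\,1)$ & $t_1,\ t_1,\ \rho t_1$ & $q^2$\\
$(0,\,1+t_1)$ & $t_1,\ t_1^2$ & $0$\\
$(0,\,1+t_2)$ & $t_1$ & $0$
\end{tabular}
\end{center}

The first graph has two spanning trees, the next two have one each, and the last two are disconnected. Hence $A_\bfv(q)=q^3+2q^2+q$, and Theorem~\ref{thm:trees} gives
$$\cM=\bA^6\sqcup\bA^5\sqcup\bA^5\sqcup\bA^4.$$

\end{document}
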